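\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Optimal Approximations for iBGP\\ and Cube-Root Bounds for Constrained Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dinitz and Wilfong gave $\tilde O(\sqrt n)$-approximations for minimizing the number of edges or the maximum degree of a correct iBGP overlay, and for the more general problem of Constrained Connectivity on $K_n$. They proved $\Omega(\log n)$-hardness. We close this gap for iBGP. The number of edges can be approximated within $1+\ln n$, while $(1-\epsilon)\ln n$ is NP-hard, and the maximum degree can be approximated within $O(\log n)$.

For Constrained Connectivity on $K_n$ we give an $O((n\log n)^{1/3})$-approximation for both objectives, and an integrality gap that matches it up to logarithmic factors. For the maximum degree the exponent $1/3$ is optimal for all polynomial-time algorithms, unless $k$-Clique has a randomized fixed-parameter algorithm. Under the same assumption the number of edges cannot be approximated within $n^{1/4-\epsilon}$.
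\end{abstract}

\section{Introduction}

The routers of an Autonomous System tell each other about external routes over an overlay of iBGP sessions. The overlay should be sparse, and it should let every router find its nearest exit whatever the set of exits is. Dinitz and Wilfong~\cite{DW} studied the design of such overlays by reducing it to a connectivity problem. They obtained the same bounds for both problems, with an exponential gap between algorithm and hardness. We show that the two problems behave very differently.

\subsection{iBGP}

The input is a set $V$ of $n$ routers with a metric $d$. As in~\cite{DW}, all distances are distinct. Some routers are \emph{egress routers}, and each of these starts with a route. Every router keeps, among the routes it hears, the one with the nearest egress router, and announces only that route to its neighbors in a \emph{signaling graph} $H$ on $V$. The graph is \emph{correct} if, for every set of egress routers, every router ends up with the nearest one. {\sc iBGP-Sum} asks for a correct graph with as few edges as possible, and {\sc iBGP-Degree} for one of least maximum degree.

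\subsection{Constrained Connectivity}

In Constrained Connectivity on $K_n$, each ordered pair $(u,v)$ of vertices comes with an arbitrary \emph{safe set} $S(u,v)\subseteq V$ containing $u$ and $v$. A graph $H$ on $V$ is feasible if every pair has a \emph{safe path}, that is, a $u$--$v$ path in $H[S(u,v)]$. The two objectives above give {\sc Constrained Connectivity-Sum} and {\sc Constrained Connectivity-Degree}.

\subsection{Summary of Main Results}

In Sections~\ref{sec:alg} and~\ref{sec:ibgphard} we determine the approximability of the iBGP problems.

\medskip
{\bf Theorems~\ref{thm:ibgp} and~\ref{thm:ibgphard}.} There are deterministic algorithms with ratio $1+\ln n$ for {\sc iBGP-Sum} and $O(\log n)$ for {\sc iBGP-Degree}. For every $\epsilon>0$, ratio $(1-\epsilon)\ln n$ is NP-hard for {\sc iBGP-Sum}.
\medskip

The bound for {\sc iBGP-Degree} matches the $\Omega(\log n)$-hardness of~\cite{DW}. For arbitrary safe sets we lower the exponent from $1/2$ to $1/3$.

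\medskip
{\bf Theorem~\ref{thm:cc}.} Both Constrained Connectivity problems on $K_n$ have a randomized $O((n\log n)^{1/3})$-approximation.
\medskip

Section~\ref{sec:cc} contains the corresponding lower bounds.

\medskip
{\bf Theorem~\ref{thm:hard}.} Unless $k$-Clique has a randomized fixed-parameter algorithm, Constrained Connectivity on $K_n$ has no polynomial-time $n^{1/3-\epsilon}$-approximation for the maximum degree and no $n^{1/4-\epsilon}$-approximation for the number of edges, for any $\epsilon>0$.

\medskip
{\bf Theorem~\ref{thm:gap}.} For both objectives, the cut LP on $K_n$ has integrality gap $\Omega(n^{1/3}/\log^3 n)$.
\medskip

Thus three of the four problems are settled. For {\sc Constrained Connectivity-Sum} on $K_n$ we determine the exponent of the integrality gap, but only place the exponent of approximability between $1/4$ and $1/3$. We also do not know whether Theorem~\ref{thm:hard} follows from $\mathrm{P}\ne\mathrm{NP}$.

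\subsection{Related Work}

We know of no earlier improvement on the bounds of~\cite{DW}. Our iBGP algorithms rest on the observation that a correct graph induces a connected subgraph on every safe set. Making given subsets connected is the Topic-Connected Overlay problem. It has logarithmic greedy approximations, due to Chockler et al.~\cite{CMTV} for the number of edges and to Onus and Richa~\cite{OR} for the degree. We use their greedy rules and Wolsey's analysis~\cite{Wol}, with a smaller potential function that gives the sharp constant. The matching hardness reuses the gadget of~\cite{DW}.

Combining LP rounding with random edges is the approach of~\cite{DW}, which comes from work on directed spanners such as~\cite{BBMRY}. A similar balance gives the exponent $1/3$ for {\sc Min-Rep}~\cite{CHK}. The Label Cover hardness and the integrality gaps in~\cite{DW} need an incomplete underlying graph, so they do not apply to $K_n$. Our hardness proof uses the presampling method of Unruh~\cite{Unr}, in the form developed in~\cite{GLMWZ,CDG}, at several scales at once.

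\section{Preliminaries}

\subsection{The Safe Sets of iBGP}

For routers $x,y$ let $D(x,y)=\{z: d(x,z)>d(x,y)\}$, and let $S(x,y)$ consist of the routers that are closer to $y$ than to every member of $D(x,y)$.

\begin{theorem}[\cite{DW}]
A signaling graph is correct if and only if it has an $x$--$y$ path inside $S(x,y)$ for all $x,y$.
\end{theorem}

We will use the definition of $S(x,y)$ in the equivalent form
\begin{equation}\label{eq:safe}
S(x,y)=\{w : D(x,y)\subseteq D(w,y)\}.
\end{equation}
By the triangle inequality, every router on a shortest $x$--$y$ path lies in $S(x,y)$.

\subsection{Linear Programming Relaxation}

The \emph{cut LP} of~\cite{DW} gives each edge $e$ of $K_n$ a capacity $c_e\in[0,1]$. For each pair $(u,v)$, every $u$--$v$ cut of the complete graph on $S(u,v)$ must have capacity at least $1$. Let $c(v)$ be the total capacity at $v$, and note that $c(v)\ge1$. The objective is $\sum_e c_e$ or $\max_v c(v)$. The constraints say that a unit flow can be sent inside each safe set, so the LP can be solved in polynomial time.

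\section{Algorithms for iBGP and Constrained Connectivity on $K_n$}\label{sec:alg}

\subsection{Logarithmic Approximations for iBGP}

By~\eqref{eq:safe}, $w\in S(x,y)$ implies $S(w,y)\subseteq S(x,y)$. This lets us merge all demands with the same target $y$ into one connectivity requirement. Given $H$, define a multigraph $H_y$ on $V$ by treating each edge $uv$ as follows. If $D(u,y)=D(v,y)$, keep it. If $D(u,y)\supsetneq D(v,y)$, replace it by $vy$. If the two sets are incomparable, delete it.

\begin{lemma}\label{lem:Hy}
$H$ is correct if and only if $H_y$ is connected for every $y$.
\end{lemma}
\begin{proof}
Fix $y$. The set $D(y,y)=V\setminus\{y\}$ strictly contains $D(x,y)$ for every $x\ne y$.

Suppose $x\neq y$ has a safe path to $y$. Let $u$ be its first vertex with $D(u,y)\ne D(x,y)$. Then $D(u,y)\supsetneq D(x,y)$ by~\eqref{eq:safe}. The edge entering $u$ becomes an edge to $y$, and the earlier edges are kept. So $x$ reaches $y$ in $H_y$.

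Conversely, let $H_y$ be connected. We find a safe path from each $x$ by downward induction on $|D(x,y)|$, starting with $x=y$. For $x\ne y$, a simple $x$--$y$ path in $H_y$ consists of kept edges followed by one replaced edge. Hence $H[S(x,y)]$ has a path from $x$ to some $u$ with $D(u,y)\supsetneq D(x,y)$. By induction it continues to $y$ inside $S(u,y)\subseteq S(x,y)$.
\end{proof}

\begin{theorem}\label{thm:ibgp}
In deterministic polynomial time, {\sc iBGP-Sum} can be approximated within $1+\ln n$ and {\sc iBGP-Degree} within $O(\log n)$.
\end{theorem}
\begin{proof}
Let $\Phi(H)$ be the sum over $y$ of one less than the number of components of $H_y$. Then $\Phi(\emptyset)=n(n-1)$, and by Lemma~\ref{lem:Hy} $H$ is correct exactly when $\Phi(H)=0$. The \emph{gain} of an edge is the amount by which adding it would lower $\Phi$. Gains can only decrease as $H$ grows. So the current gains of the edges of any correct graph sum to at least $\Phi(H)$.

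For {\sc iBGP-Sum}, repeatedly add an edge of largest gain. Each step lowers $\Phi$ by at least $\max\{1,\Phi/\OPT\}$. Since $\OPT\ge n-1$, the number of steps is at most
\[
\sum_{j=1}^{n(n-1)}\min\Big\{1,\frac{\OPT}{j}\Big\}\le \OPT\Big(1+\ln\frac{n(n-1)}{\OPT}\Big)\le(1+\ln n)\OPT .
\]

For {\sc iBGP-Degree}, add one matching in each phase. Within a phase, repeatedly add an edge of largest gain among those disjoint from the edges already added in that phase, as long as this gain is positive. Let $g$ be the total gain of the phase, and let $H^*$ be an optimal graph, of maximum degree $\Delta$. If an edge of $H^*$ has positive gain at the end of the phase, then it meets the matching, and its gain is at most that obtained by the first matching edge to meet it. Each matching edge meets at most $2\Delta$ edges of $H^*$, so $\Phi\le2\Delta g$ at the end of the phase. Each phase therefore multiplies $\Phi$ by at most $1-1/(2\Delta+1)$, and there are at most $\lceil(4\Delta+2)\ln n\rceil$ phases.
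\end{proof}

\subsection{$O((n\log n)^{1/3})$-approximation}

The rounding in~\cite{DW} is required to connect a pair completely. It is enough for it to grow a moderately large component around each endpoint, since uniformly random edges then join the two.

Let $c$ be an optimal LP solution and let $k=\lceil(n\ln n)^{1/3}\rceil$, where we may assume that $n$ is large. The first phase has $8k$ rounds, and in each round every edge $e$ is added to $H$ independently with probability $c_e$. The second phase adds every edge of $K_n$ independently with probability $3\ln n/k^2$.

\begin{lemma}\label{lem:grow}
Fix a pair $(u,v)$. After the first phase, with probability at least $1-2e^{-k}$, the components of $u$ and $v$ in $H[S(u,v)]$ coincide or both have at least $k$ vertices.
\end{lemma}
\begin{proof}
While the component of $u$ does not contain $v$, it defines a cut of capacity at least $1$. It then grows in the next round with probability at least $1-1/e>1/2$, whatever happened before. The probability of fewer than $k$ heads in $8k$ fair coin tosses is at most $e^{-k}$. The same argument applies to $v$.
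\end{proof}

\begin{theorem}\label{thm:cc}
With high probability this algorithm is an $O((n\log n)^{1/3})$-approximation, relative to the cut LP, for both Constrained Connectivity problems on $K_n$.
\end{theorem}
\begin{proof}
The second phase fails to join two disjoint sets of size at least $k$ with probability at most $n^{-3}$. By Lemma~\ref{lem:grow} and a union bound, $H$ is feasible with probability $1-O(1/n)$. The expected degree of $v$ is at most $8k\,c(v)+3n\ln n/k^2\le 11k\,c(v)$. By a Chernoff bound, with high probability every $v$ has degree at most $22k\,c(v)$. This bounds both objectives.
\end{proof}

\section{Complexity of {\sc iBGP-Sum}}\label{sec:ibgphard}

For every $\alpha>0$ it is NP-hard to approximate {\sc Set Cover} within $(1-\alpha)\ln N$, where $N$ is the size of the instance, counting elements, sets and memberships~\cite{DS,Mos}. The reduction in~\cite{DW} puts a clique on its gadget, and needs quadratically many routers to outweigh the cost of that clique. We use the same gadget and show that $O(N)$ edges suffice on it.

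\begin{theorem}\label{thm:ibgphard}
For every $\epsilon>0$ it is NP-hard to approximate {\sc iBGP-Sum} within $(1-\epsilon)\ln n$.
\end{theorem}
\begin{proof}
Take an instance with sets $T_i$, elements $j=1,2,\dots$ and optimum $\tau$. Let $\eta=1/(100N)$. The routers are $a_i$ for each set, $b_j$ for each element, $x_1,\dots,x_N$, and $z,z',a',b'$, so $n=O(N)$. The metric is given by shortest paths in the following weighted graph.
\[
\begin{array}{c|ccccccc}
\text{edge}& x_pz & x_pb_j & za_i & a_ib_j\ (j\in T_i)& zz' & a_ia' & b_jb'\\\hline
\text{length}&10+p\eta & 11.4+(p+j)\eta & 1 & 1+j\eta & 1.5 & 1.1 & 1
\end{array}
\]
Adding $2^{-h}\eta/10$ to the $h$th edge breaks all ties and preserves all strict comparisons.

The set $D(x_p,b_j)$ consists of $z',a',b'$, the $b_{j'}$ with $j'>j$, and the other $x$ routers. The router $z$ is closer to $z'$ than to $b_j$. Likewise each $b_{j'}\ne b_j$ is closer to $b'$, and each $a_i$ with $j\notin T_i$ is closer to $a'$. Each $a_i$ with $j\in T_i$ is closer to $b_j$ than to all of $D(x_p,b_j)$. Hence
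\[
S(x_p,b_j)=\{x_p,b_j\}\cup\{a_i:j\in T_i\}.
\]
In a correct graph $H$, the neighbors of $x_p$ among the $a_i$ and $b_j$ therefore give a cover, once each $b_j$ is replaced by a set containing $j$. For some $p$ this cover has size at most $|H|/N$.

Conversely, take all edges of the table except the $x_pb_j$, join $z$ to every router, and join every $x_p$ to the routers $a_i$ of an optimal cover. This graph has $N\tau+O(N)$ edges. The pairs $(x_p,b_j)$ are served through the cover. The pair $(x_p,b')$ is served through $z$, because $D(x_p,b')$ contains only $x$ routers. If $v$ is not an $x$ router then $D(v,x_p)=\{x_q:q>p\}$, so $(v,x_p)$ is also served through $z$. For every other pair the graph contains a shortest path.

Thus a $(1-\epsilon)\ln n$-approximation gives a cover of size at most $(1-\epsilon)(\ln N+O(1))(\tau+O(1))$. Instances with bounded $\tau$ can be solved exactly, so we obtain a $(1-\epsilon/2)\ln N$-approximation for {\sc Set Cover}.
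\end{proof}

\section{Constrained Connectivity on $K_n$}\label{sec:cc}

\subsection{Hardness}

\begin{theorem}\label{thm:hard}
Suppose that $k$-Clique on $b$-vertex graphs has no bounded-error randomized algorithm with running time $f(k)\,b^{O(1)}$. Then for every $\epsilon>0$, no randomized polynomial-time algorithm approximates {\sc Constrained Connectivity-Degree} on $K_n$ within $n^{1/3-\epsilon}$, or {\sc Constrained Connectivity-Sum} on $K_n$ within $n^{1/4-\epsilon}$.
\end{theorem}

Each safe set will be a random copy of a network with about $L^2$ nodes, in which the intended path spells out a clique many times. Two random automata with $L$ states read what the path spells, and a solution has to pay for the states they visit. A solution that pays for few states can spell only about $L^2$ words. If there is no clique, random fingerprints reject all of these words. Finally we show that edges of $K_n$ that shortcut the network do not help.

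Let $G$ be the input graph on $[b]$, and let $k\ge3$. Put $L=b^d$ and $\beta=b^{c_0}$, where $c_0$ is a large absolute integer and the integer $d\gg c_0$ depends only on $\epsilon$. We treat $k$ and $d$ as constants and let $b\to\infty$; ``w.h.p.'' means with probability $1-o(1)$. By padding $G$ with isolated vertices we make $b$ as large as needed in terms of $k$, and make the roots of $b$ used below integers. We write $x\lesssim y$ if $x\le b^cy$ for an absolute constant $c$ that is independent of $k$, $d$ and $c_0$. In particular, $x\lesssim1/\beta$ implies $x\le1/b$.

\subsubsection*{Random automata}

A random set $\omega$ is \emph{$p$-spread outside $F$} if it always contains $F$ and $\Pr[I\subseteq\omega]\le p^{|I|}$ for every $I$ disjoint from $F$. The next lemma is the standard decomposition behind presampling~\cite{GLMWZ,CDG}.

\begin{lemma}\label{lem:spread}
Let $\omega$ be $p$-spread outside $F$.
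\begin{enumerate}
\item[(a)] For every event $\mathcal E$ of probability at least $2^{-s}$ there is a set $I$ with $|I|\le s$ such that, conditioned on $\mathcal E$ and $I\subseteq\omega$, the set $\omega$ is $2p$-spread outside $F\cup I$.
\item[(b)] Let $Z$ be a function of $\omega$ with at most $2^s$ values. All but $2^{-s}$ of the probability space can be partitioned into cells, on each of which $Z$ is constant and $\omega$ is $2p$-spread outside $F\cup I$ for some $|I|\le2s$. The pair $(Z,I)$, called the \emph{name} of the cell, determines it.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take a maximal $I$ disjoint from $F$ with $\Pr[I\subseteq\omega\mid\mathcal E]\ge(2p)^{|I|}$. This probability is at most $2^sp^{|I|}$, so $|I|\le s$. Maximality gives the spread bound. For (b), apply (a) repeatedly to what remains of each event $\{Z=z\}$, until the remainder has probability below $2^{-2s}$.
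\end{proof}

Let $\Sigma=[b]^2$. For each \emph{seed} $r\in[L]$ and each letter $s\in\Sigma$, choose an independent uniform permutation $\sigma_{r,s}$ of $[L]$. The automaton $A_r$ has state set $[L]$ and an arc with letter $s$ from $a$ to $\sigma_{r,s}(a)$. A walk may use this arc backwards, in which case it reads $s^{-1}$. A word is \emph{reduced} if no letter is next to its inverse.

A \emph{strategy} chooses, for every $r$, a set $\Gamma_r$ of at most $L/b^2$ arcs of $A_r$ and a function $\psi_r\ge0$ on states with $\sum_a\psi_r(a)^2\le1$. Fix a constant $\ell\ge1$. A \emph{joint walk} for $(r,r')$ is a pair of walks, one in $\Gamma_r$ and one in $\Gamma_{r'}$, that read the same reduced word of length at most $\ell$. Its weight is the product of the values of $\psi_r$ at the two ends of the first walk and of $\psi_{r'}$ at the two ends of the second. Let $W(r,r')$ be the total weight of the joint walks.

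\begin{lemma}\label{lem:automata}
W.h.p.\ the automata are such that every strategy has $W(r,r')\le b$ for all but an $o(1)$ fraction of the pairs $(r,r')$.
\end{lemma}
\begin{proof}
Walks of length zero contribute at most $1$, and we omit them from $W$. Let $\omega$ be the set of all arcs of all automata. It is $(e/L)$-spread outside $\emptyset$. Let the strategy be any function of $\omega$, and let $r,r'$ be uniform. It suffices to show that $\Pr[W(r,r')>b-1]=o(1)$, uniformly over this function. Fix a large constant $J$ and put $R=L^{1/J}$.

\emph{Levels.} Draw a joint walk for $(r,r')$ with probability proportional to its weight, or nothing if $W=0$. An \emph{element} is a state or an arc. For an element $x$ of $A_r$, let $q(x)$ be the probability, given $\omega$ and $r$, that the first walk contains $x$. The values of $q$ sum to at most $2\ell+1$ on $A_r$, and to at most $\ell q(a)$ on the arcs at a state $a$. Call $x$ \emph{$j$-heavy} if $q(x)\ge R^{-j}$, or if $x$ is a state with $\psi_r(x)^2\ge R^{-j}$.

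The $j$-heavy elements of all automata can be listed with $O(LR^j\log L)$ bits. Start with the trivial partition $\mathcal B_{-1}$ of the space of $\omega$, and with $F_{-1}=\emptyset$. For $0\le j<J$, obtain $\mathcal B_j$ by applying Lemma~\ref{lem:spread}(b) to this list within each cell of $\mathcal B_{j-1}$. Here and below we discard the $o(1)$ of the space that is left uncovered. On each cell of $\mathcal B_j$, the set $\omega$ is $O(1/L)$-spread outside a set $F_j\supseteq F_{j-1}$ of $O(LR^j\log L)$ arcs, which we enlarge to contain the $j$-heavy arcs.

The \emph{level} $\lambda(x)$ is the least $j<J$ such that $x$ is $j$-heavy, lies in $F_j$, or is an end of an arc of $F_j$. It is $J$ if there is no such $j$. The level of an arc is at least the levels of its ends. Also $q(x)\le R^{1-\lambda(x)}$, and for states $\psi_r(x)^2\le R^{1-\lambda(x)}$.

Call $x$ \emph{typical} if $q(x)\ge R^{-1-\lambda(x)}$, and call a walk typical if all its elements are. For each $j\le J$, the automata together have $O(LR^j\log L)$ elements of level $j$ with $q>0$. So the first drawn walk is atypical with probability $O(\log L/R)$, and by symmetry so is the second. Hence w.h.p.\ at least half of $W(r,r')$ comes from pairs of typical walks.

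\emph{Shapes.} The \emph{shape} of a walk is the directed graph $Q$ that it traces, together with the way it traverses $Q$ and the levels of the elements, but without the letters or the names of the states. There are $O(1)$ shapes. Let $Q_j$ be the subgraph of elements of level at most $j$. For a set of elements, let $\chi$ be the number of states minus the number of arcs.

For $0\le j<J$, let $u_j$ be the number of components, under incidence, of the set of elements $Q\setminus Q_j$. Let $\rho_j$ be the number of \emph{new trees} of $Q_j$, meaning components that are trees and are disjoint from $Q_{j-1}$. Put
\[
U(Q)=\sum_{j=0}^{J-1}u_j,\qquad X(Q)=\sum_{j=0}^{J-1}\big(\chi(Q)-\rho_0-\dots-\rho_j\big).
\]
If the walk reads a reduced word and has ends $a$ and $a'$, we claim that
\begin{equation}\label{eq:euler}
U(Q)+X(Q)\le\lambda(a)+\lambda(a').
\end{equation}
Every tree component of $Q_j$ contains a new tree of some $Q_i$ with $i\le j$, so $\chi(Q_j)\le\rho_0+\dots+\rho_j$. The $j$th term of $U+X$ is therefore at most $\sum_C(1+\chi(C))$, summed over the components $C$ of $Q\setminus Q_j$. Suppose that $C$ contains $t$ of the two ends of the walk, and that $h$ ends of its arcs lie outside $C$. All arcs at a state of $C$ belong to $C$. As the word is reduced, each state has degree at least $2$ minus the number of ends of the walk at it. Summing degrees gives $\chi(C)\le(t-h)/2$. Either $h\ge1$, or $C=Q$ and $t=2$. As $\chi(C)$ is an integer, $1+\chi(C)\le t$ in both cases. Summing over $C$ and $j$ proves~\eqref{eq:euler}.

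\emph{Each $\Gamma_r$ has at most $R^{U(Q)+O(\ell)}$ typical walks of shape $Q$.} Here and below, the constant in $O(\ell)$ is absolute. Give each incidence between a state $a$ and an arc of $Q$ the weight $\lambda(a)$, and take a maximum-weight spanning tree of the incidence graph. Choose the images of the elements along this tree, starting at a state $a_0$. There are $O(R^{\lambda(a_0)+1})$ choices for $a_0$, there are $O(R^{\lambda(x)-\lambda(a)+2})$ choices for an arc $x$ with parent $a$, and every other state is determined by its parent. Up to $O(\ell)$, the exponent is $\sum_x\lambda(x)$ minus the weight of the tree. The tree edges of weight greater than $j$ form a spanning forest of $Q\setminus Q_j$ with $u_j$ components, so this difference equals $U(Q)$.

\emph{A word supplied by $r'$ occurs rarely in $A_r$.} Fix $r'$. Let $Z$ list the arcs of $\Gamma_{r'}$ and their ends, with their levels and whether they are typical. This takes $O(Lb^{-2}\log L)$ bits. Obtain a partition $\mathcal C_{-1}$ by applying Lemma~\ref{lem:spread}(b) to $Z$. For $0\le j<J$, obtain $\mathcal C_j$ by applying it, within each cell of $\mathcal B_j$, to the name of the $\mathcal C_{j-1}$-cell (with one extra value for discarded points). Then $\mathcal C_j$ refines both $\mathcal B_j$ and $\mathcal C_{j-1}$. The length of the names grows by a factor $O(\log L)$ in each step. So on each cell of $\mathcal C_j$, the set $\omega$ is $O(1/L)$-spread outside $F_j\cup I_j$, where $|I_j|=o(L)$.

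Call $r$ \emph{clean up to $j$} if, for all $i\le j$, the automaton $A_r$ has no arc in $I_i$ and has at most $R^{i+1}$ states of level at most $i$. Call it \emph{clean for $r'$} if it is clean up to $J-1$. A uniform $r$ is clean for $r'$ w.h.p.

Fix $r$, a shape $Q$, and a word that puts letters consistently on the arcs of $Q$. For $-1\le j\le J$, let $N_j$ count the embeddings of $Q_j$ in $A_r$ that preserve letters and levels. Set $N_j=0$ unless $r$ is clean up to $\min\{j,J-1\}$. The $\mathcal C_{j-1}$-cell determines the embeddings counted by $N_{j-1}$. Consider the extensions of one of them to $Q_j$. For $j<J$, each new tree has at most $R^{j+1}$ images, because one state determines the rest. Every other new state has at most $L$ images. Every other new arc must map to an arc outside $F_{j-1}\cup I_{j-1}$, so it contributes a factor $O(1/L)$ to the probability. With $\rho_J=0$ we get
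\[
\Ex[N_j\mid\mathcal C_{j-1}]\le O(1)\,N_{j-1}\,L^{\chi(Q_j)-\chi(Q_{j-1})}\,(R^{j+1}/L)^{\rho_j}.
\]
Multiplying over $j$ gives $\Ex[N_J\mid\mathcal C_{-1}]\le R^{X(Q)+O(\ell)}$.

\emph{Conclusion.} Fix shapes $Q$ and $Q'$. Count the typical joint walks with these shapes, on the event that $r$ and $r'$ are each clean for the other. The typical walks of $\Gamma_{r'}$ are determined by $Z$, so the expected count is at most $R^{U(Q')+X(Q)+O(\ell)}$. By symmetry it is also at most $R^{U(Q)+X(Q')+O(\ell)}$. Let $\bar\lambda$ be the sum of the levels of the four ends. By~\eqref{eq:euler}, the geometric mean of the two bounds is at most $R^{\bar\lambda/2+O(\ell)}$. Each such joint walk has weight at most $R^{2-\bar\lambda/2}$. Their expected total weight, over all shapes, is thus at most $R^{O(\ell)}\le\sqrt b$ if $J$ is large enough. Markov's inequality completes the proof.
\end{proof}

\subsubsection*{A network that tests for a clique}

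A \emph{round} uses $k$ registers, initially empty, and its own random function $g:[b]\to[b^{1/k}]$. It consists of the following steps, each of which reads one letter.
\begin{itemize}
\item For each $i\in[k]$, read a letter $(u,u)$ and write $g(u)$ in register $i$.
\item For each $i<j$, read a letter $(u,v)$ such that $uv$ is an edge of $G$ and registers $i,j$ hold $g(u),g(v)$. These are the \emph{test steps}.
\item For each $i\in[k]$, read a letter $(u,u)$ such that register $i$ holds $g(u)$, and empty that register.
\end{itemize}
Concatenate $3dk$ rounds, and let $T$ be the total number of steps. Choose uniform seeds $r,r'$. Form a layered graph with nodes $(t,\mu,a,a')$, where $0\le t\le T$, $\mu$ gives the contents of the registers in use at time $t$, and $a,a'\in[L]$. For every letter $s$ allowed in the next step, this node is the \emph{tail} of an edge to $(t+1,\mu',\sigma_{r,s}(a),\sigma_{r',s}(a'))$, where $\mu'$ is the new contents. The edge carries the two \emph{labels} $(r,a)$ and $(r',a')$. Paths may use edges in either direction. An edge is determined by its letter and its tail, and also by its letter and its head, so simple paths read reduced words.

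Take $b^2$ copies of this graph, keep each edge of each copy independently with probability $b^{-1/T}$, and identify the copies of the start node $(0,\emptyset,1,1)$. Then glue two identical copies of the result along their last layers. We call this the \emph{network}, and its two start nodes the \emph{source} and the \emph{sink}. Its degrees are $\lesssim1$, and it has $\lesssim1$ nodes for each pair $(a,a')$. Given a list $\Lambda_r\subseteq[L]$ for each seed, an edge is \emph{open} if both of its labels are listed, and \emph{closed} otherwise.

\begin{lemma}\label{lem:network}
Suppose that $G$ has no $k$-clique and that the automata satisfy Lemma~\ref{lem:automata} with $\ell=3dT$. Suppose that all but an $o(1)$ fraction of the seeds have $|\Lambda_r|\le L/b^4$, $\psi_r\ge L^{-1/2}$ and $\sum_a\psi_r(a)^2\lesssim1$. For a set $C$ of nodes, let $\Psi(C)$ be the sum of $\psi_r(a)\psi_{r'}(a')$ over $C$. Then w.h.p.\ no open path joins the source to the sink, and
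\[
\textstyle\sum_C\Psi(C)^2\lesssim1,
\]
where $C$ ranges over the components of the open subgraph.
\end{lemma}
\begin{proof}
Give the exceptional seeds empty lists and constant $\psi_r=L^{-1/2}$; w.h.p.\ the network does not use them. Let $\Gamma_r$ consist of the arcs leaving $\Lambda_r$. After rescaling $\psi$, Lemma~\ref{lem:automata} gives $W(r,r')\lesssim1$ w.h.p. There are then $\lesssim L^2$ joint walks. Within one of the $b^2$ copies, a simple open path of length at most $\ell$ is determined by a joint walk and an initial pair $(t,\mu)$. So there are $\lesssim L^2$ candidates for such a path, and they do not depend on the functions $g$ or on which edges are kept.

A candidate of length $\ell$ survives with probability at most $b^{-\ell/T}=L^{-3}$. Now consider a candidate from the first layer to the last. In each round, its word has a stretch that uses only test steps of that round and uses all of them. The registers are constant along this stretch. Pick one letter from it for each test step. Since $G$ has no $k$-clique, two of these letters assign different vertices to the same index, and $g$ must agree on those vertices. This happens in every round with probability at most $(b^{-1/k})^{3dk}=L^{-3}$.

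So w.h.p.\ every simple open path in a copy is shorter than $\ell$, and none joins the first layer to the last. Within a copy we then have $\sum_C\Psi(C)^2\lesssim W(r,r')$. The identifications increase the total by a factor of at most $4b^2$.
\end{proof}

\subsubsection*{The instance}

Let $V=\mathbb Z_n$, where $n=\beta L^3$ for the Degree problem and $n=L^4$ for the Sum problem. Write vertices as strings of $\log_bn$ digits in base $b$. The \emph{wire} from $p$ to $p'$ is the sequence of all windows of $\log_bn$ consecutive digits in the concatenation $pp'$. It is a walk of length $O(1)$ in the de Bruijn graph, which has degree at most $2b$. If $p$ and $p'$ are independent and uniform, each vertex of the wire is uniform.

For each seed choose a random function $\phi_r:V\to[L]$, and let $V_{r,a}=\phi_r^{-1}(a)$. W.h.p.\ all these sets have size between $n/(2L)$ and $2n/L$, and we assume this below.

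A \emph{random demand} is generated as follows. Draw a network. Subdivide each edge by $30d$ consecutive triples of new nodes. The middle node of a triple is a \emph{gate}, and each of the two labels of the edge is given to $15d$ of its gates. Give all nodes independent values: uniform in $V_{r,a}$ for a gate with label $(r,a)$, and uniform in $V$ otherwise. Replace each edge of the subdivided network, directed from tail to head, by the wire between the values of its ends, except that a wire leaving a gate with value $p$ and seed $r$ starts at $p+r$. The endpoints of the demand are the values of the source and the sink. Its safe set $S$ is the union of the wires.

For each $(x,y)\in V^2$ independently, let $S(x,y)$ be the safe set of a random demand conditioned on having endpoints $x,y$. The automata and the functions $\phi_r$ are common to all pairs. The construction takes time $b^{O(d)}$, with an absolute constant in the exponent.

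\begin{lemma}\label{lem:yes}
If $G$ has a $k$-clique, then w.h.p.\ there is a feasible graph of maximum degree at most $3b$.
\end{lemma}
\begin{proof}
Repeating the clique in every round gives a word of length $T$ that is allowed for all choices of the functions $g$. Let $\Lambda_r$ be the set of states that $A_r$ visits on this word from state $1$. Take the de Bruijn graph together with all edges $\{p,p+r\}$ for which $\phi_r(p)\in\Lambda_r$. W.h.p.\ all degrees are at most $2b+O(\log n)$. In a given network, the path of this word survives in one of the $b^2$ copies with probability at least $1-e^{-b}$. That path and its mirror image give a safe path.
\end{proof}

From now on suppose that $G$ has no $k$-clique. Call $H$ \emph{cheap} if it has at most $nL/\beta$ edges (for Sum), or maximum degree at most $L/\beta$ (for Degree). We will show that, w.h.p.\ over the automata and the $\phi_r$, every cheap $H$ serves a random demand with probability $o(1)$.

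Each label belongs to $\lesssim L$ gates of a network. For each seed, the laws of the gate values for its $L$ labels sum to at most $2L$ times the uniform law. Consequently
\begin{equation}\label{eq:load}
\text{the expected number of wires through any given vertex is }\lesssim L^2/n .
\end{equation}

Fix a cheap $H$. A gate is \emph{bridged} if an edge of $H$ joins its two wires. Let $\Lambda_r$ consist of those $a$ for which a gate with label $(r,a)$ is bridged with probability at least $1/b$. To bound these lists, consider a gate whose seed $r$ and value $p$ are independent and uniform. A given vertex of the incoming wire is uniform. Conditioned on that wire, the last $d$ digits of $p+r$ are uniform, so a given vertex of the outgoing wire takes each value with probability at most $1/L$. This gate is therefore bridged with probability $O(|H|/(nL))=O(1/\beta)$. It follows that $\sum_r|\Lambda_r|=O(bL^2/\beta)$, so the lists meet the condition of Lemma~\ref{lem:network}.

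Two wires are \emph{adjacent} if they share a node of the subdivided network; in particular, each wire is adjacent to itself. A \emph{jump} is a pair of nonadjacent wires joined by an edge of $H$. The \emph{territory} of an open component is the set of wires on the network edges that meet it. Territories do not depend on the values of the nodes.

Suppose that we cut the subdivided network at some unbridged gates, at least one on every closed edge. The wires then fall into connected groups, which we call \emph{zones}. Each zone lies in a territory, and by Lemma~\ref{lem:network} the source and the sink are w.h.p.\ in different zones. Two wires in different zones that are joined by an edge of $H$ form a jump. The endpoints of the demand are distinct w.h.p. So a safe path gives a sequence of jumps leading from the zone of the source to the zone of the sink.

\begin{lemma}\label{lem:nosum}
Let $n=L^4$. W.h.p.\ every cheap $H$ serves a random demand with probability $o(1)$.
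\end{lemma}
\begin{proof}
Let $m=2n/(\beta L)$. For a set $Y$ of size at most $m$ and a choice of one state $a_r$ per seed, $\sum_r|Y\cap V_{r,a_r}|$ is binomial with mean at most $m$. By a Chernoff bound and a union bound over at most $(n+1)^mL^L$ choices, w.h.p.\ it is always $O(m\log n)$. By convexity,
\begin{equation}\label{eq:rows}
\sum_r\max_a\sum_{p\in V_{r,a}}f(p)=O(m\log n)\quad\text{for all } f:V\to[0,1]\text{ with }\sum_pf(p)\le m .
\end{equation}
The same holds with $V_{r,a}+r$ in place of $V_{r,a}$.

Put $f(v)=\min\{1,\deg_H(v)/L^2\}$, so that $\sum_vf(v)\le m$. By~\eqref{eq:load}, the probability that a given wire is in a jump is $\lesssim\sum_v\Ex f(v)$, summed over the vertices $v$ of the wire. Conditioning on one end of the wire turns $\Ex f(v)$ into a function of that end with values in $[0,1]$ and sum at most $m$. By~\eqref{eq:rows} and Markov's inequality, w.h.p.\ the seeds are such that every wire is in a jump with probability $\lesssim m/n\lesssim1/(\beta L)$.

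Lemma~\ref{lem:network} with $\psi_r=L^{-1/2}$ shows that w.h.p.\ the territory of the source has $\lesssim L$ wires. So w.h.p.\ none of them is in a jump. Each closed edge has an unbridged gate with probability at least $1-b^{-15d}$. Cutting at these gates shows that w.h.p.\ there is no safe path.
\end{proof}

For the Degree problem $n$ is smaller, and jumps are common. We need to know that $H$ cannot concentrate them on many of the sets $V_{r,a}$ at once. For a matrix $M$ and labels $l,l'$, let $M(l,l')$ be the sum of its entries over $V_l\times V_{l'}$.

\begin{lemma}\label{lem:balance}
Fix a family of $n^{O(1)}$ doubly substochastic $n\times n$ matrices with zero diagonal, and let $s=n\log^2n$. With probability at least $1-2^{-s}$, either some $|V_l|$ exceeds $2n/L$, or there are numbers $m(l)\ge0$ with $\sum_lm(l)\le L\log^2n$ such that
\[
M(l,l')\le\frac nL\Big(\frac{36}L+\min\{m(l),m(l')\}\Big)
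\]
for all $M$ in the family and all labels $l,l'$.
\end{lemma}
\begin{proof}
The set of triples $(r,p,\phi_r(p))$ is $(1/L)$-spread outside $\emptyset$. Suppose that the failure event has probability at least $2^{-s}$. By Lemma~\ref{lem:spread}(a), it has a subevent on which this set is $(2/L)$-spread outside some $F$ with $|F|\le s$. Condition on this subevent. Let $F_l\subseteq V_l$ consist of the vertices that $F$ places in $V_l$, and put $m(l)=|F_l|L/n$.

The entries in $F_l\times F_{l'}$ contribute at most $\min\{|F_l|,|F_{l'}|\}$ to $M(l,l')$. Let $Y$ be the contribution of the other entries. It is a polynomial with nonnegative coefficients in the indicators of triples outside $F$. So its moments are at most those obtained when these indicators are independent with mean $2/L$. In that model, if $M$ is a partial permutation matrix with zero diagonal, then $Y$ splits into three sums of independent indicators. Since $|F_l|,|F_{l'}|\le2n/L$, their total mean is at most $\mu=12n/L^2$. H\"older's inequality gives $\Ex e^{Y/3}\le e^{2\mu/3}$. By Birkhoff's theorem and convexity, this holds for every $M$ in the family. Hence $\Pr[Y>3\mu]\le e^{-\mu/3}$. By a union bound, some point of the subevent satisfies all the inequalities, a contradiction.
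\end{proof}

\begin{lemma}\label{lem:nodeg}
Let $n=\beta L^3$. W.h.p.\ every cheap $H$ serves a random demand with probability $o(1)$.
\end{lemma}
\begin{proof}
Call a gate \emph{blocked} if it is unbridged and neither of its wires is in a jump.

\emph{Step 1: w.h.p.\ every closed edge has a blocked gate.} Let $N(S)$ be the neighborhood of $S$ in $H$. Let $\nu$ be the law of the vertex at a given position of a given wire. Each point has $\nu$-mass at most $2L/n$, so one wire contributes $O(L^2/n)$ to $\nu(N(S))$. By~\eqref{eq:load}, the expected sum of these contributions is $\lesssim L^3/n=1/\beta$. The wires split into $\lesssim1$ classes of pairwise nonadjacent, hence independent, wires. A Chernoff bound in each class shows that w.h.p.\ $\nu(N(S))\le1/b$ for all such $\nu$. Call this event $\mathcal E$.

A closed edge has $15d$ gates with an unlisted label. Suppose that none is blocked. Then each one is bridged, or one of its wires jumps to a partner wire. A partner meets at most two triples. A digraph of outdegree at most two has an independent set on a fifth of its vertices. So among these gates there are $3d$ such that no partner of one meets the triple of another.

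There are $O(1)$ ways to choose these $3d$ gates and to specify, for each, that it is bridged or which of its wires jumps. Fix one way. Expose all values except those of the triples specified as bridged and those of the ends of the wires specified as jumping. All admissible partners are now exposed. Either the exposed wires already violate $\mathcal E$, or the $3d$ remaining requirements are independent and each has probability $O(1/b)$. So the probability that $\mathcal E$ holds and this edge has no blocked gate is $O(L^{-3})$. A union bound over the $\lesssim L^2$ edges finishes this step.

\emph{Step 2: decomposing a safe path.} Cut at all blocked gates. Take a shortest sequence of jumps $(c_1,c_1'),(c_2,c_2'),\dots$ from the zone of the source to the zone of the sink, where $c_i'$ and $c_{i+1}$ share a zone. It visits no zone twice. Wires at blocked gates are in no jump, so the only wires of the sequence that can be adjacent are $c_i'$ and $c_{i+1}$. Break the sequence wherever these two are not adjacent, and call the pieces \emph{leaps}. Different leaps depend on disjoint sets of nodes.

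The \emph{anchor} of a wire is the value of its gate, or of its first node if it has no gate. Fix the network. For nonadjacent wires $c,c'$, let $P(c,c')$ be the probability that their anchors are equal, plus the expected number of leaps from $c$ to $c'$ in which these two anchors are different.

\emph{Step 3: bounding $P$.} Let $B(v,v')$ be the following upper bound on the expected number of ordered pairs of adjacent wires containing $v$ and $v'$ respectively. Two adjacent wires meet at most one gate. Such pairs come in $O(1)$ patterns, according to their directions and the position and seed of the gate. As in the proof of~\eqref{eq:load}, we may make all values uniform and count each pattern a fixed number $\lesssim L^2$ of times. The resulting matrix $B$ depends only on $r$ and $r'$. Its row and column sums are $\lesssim L^2/n$, hence at most $1/(bL)$.

Let $E(p,v)$ be the probability that $c$ contains $v$ when its anchor is $p$, and define $E'$ in the same way for $c'$. These matrices have row and column sums $O(1)$. By K\H{o}nig's theorem, the adjacency matrix of $H$ is a sum of $L$ partial permutation matrices. Given anchors $p,p'$, the expected number of leaps from $c$ to $c'$ with $h$ jumps is at most the $(p,p')$ entry of
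\[
\sum_{\tau}E\,\tau_1B\,\tau_2\cdots B\,\tau_hE'^{\,\top},
\]
where $\tau$ ranges over the $L^h$ tuples of these matrices. Off the diagonal, this is $O(Lb^{1-h})$ times an average of doubly substochastic matrices $M_\tau$ with zero diagonal.

As the seeds and the wires vary, a tuple $\tau$ gives $O(L^2)$ matrices $M_\tau$, and they do not depend on the $\phi_r$. There are only $2^{O(n\log n)}$ tuples of at most $d$ partial permutation matrices. So w.h.p.\ Lemma~\ref{lem:balance} provides numbers $m_\tau(l)$ for all these tuples at once, and hence for every $H$. Define
\[
\gamma(l)=\frac1L+\sum_{h=1}^{d}L^{-h}\sum_{\tau=(\tau_1,\dots,\tau_h)}m_\tau(l).
\]
For a wire $c$ on a network edge with labels $l_1,l_2$, put $w(c)=\sqrt{\gamma(l_1)\gamma(l_2)}\ge1/L$. We claim that
\begin{equation}\label{eq:leap}
P(c,c')=O\big(w(c)w(c')/\beta\big).
\end{equation}
Equal anchors have probability at most $2L/n=2/(\beta L^2)$. Leaps with $h>d$ contribute $\sum_{h>d}O(Lb^{1-h}\cdot L/n)=O(1/(\beta L^2))$. If one anchor is uniform in $V$, then all leaps together contribute $O(L/n)$. Finally, suppose that $c$ and $c'$ have gates with labels $l$ and $l'$. By Lemma~\ref{lem:balance}, leaps with $h\le d$ contribute
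\[
O(L)\Big(\frac{2L}n\Big)^2\,\frac nL\,\min\{\gamma(l),\gamma(l')\}
=O\bigg(\frac{\sqrt{\gamma(l)\gamma(l')}}{\beta L}\bigg).
\]
Since $w(c)\ge\sqrt{\gamma(l)/L}$ and $w(c')\ge\sqrt{\gamma(l')/L}$, this proves~\eqref{eq:leap}.

\emph{Step 4: summing over sequences of leaps.} Put
\[
\psi_r(a)^2=\gamma(r,a)+\sum_{s\in\Sigma}\gamma\big(r,\sigma_{r,s}^{-1}(a)\big).
\]
Since $\sum_l\gamma(l)=O(L\log^2n)$, all but an $o(1)$ fraction of the seeds have $\sum_a\psi_r(a)^2\lesssim1$. Let $w(C)$ be the sum of $w(c)$ over the territory of $C$. The weight of a wire is at most the value of $\Psi$ at either end of its network edge, so $w(C)\lesssim\Psi(C)$. By Lemma~\ref{lem:network}, w.h.p.\ the network has $\xi:=\sum_Cw(C)^2\lesssim1$.

In Step 2, the first leap starts in the territory of the source, the last ends in the territory of the sink, and consecutive leaps meet in a common territory. Events on disjoint sets of nodes are independent. By~\eqref{eq:leap} and a union bound, such a sequence of $i$ leaps exists with probability at most $O(\xi/\beta)^i$. The sum over $i\ge1$ is $o(1)$.
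\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that $G$ has no $k$-clique. By Lemmas~\ref{lem:nosum} and~\ref{lem:nodeg}, w.h.p.\ the automata and the $\phi_r$ are such that every cheap $H$ serves the $n^2$ independent demands with average probability at most $1/2$. By the AM--GM inequality, it serves all of them with probability at most $2^{-n^2}$. There are at most $n^{2nL}=2^{o(n^2)}$ cheap graphs, so w.h.p.\ none is feasible.

Together with Lemma~\ref{lem:yes}, this gives a gap of at least $L/(3b\beta)$ for each objective. For $d$ large in terms of $\epsilon$, the gap exceeds $n^{1/3-\epsilon}$ when $n=\beta L^3$, and $n^{1/4-\epsilon}$ when $n=L^4$. The exponent in the running time of the reduction does not depend on $k$. An approximation algorithm would therefore give a randomized fixed-parameter algorithm for $k$-Clique.
\end{proof}

\subsection{Integrality Gap}

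The bound of Theorem~\ref{thm:cc} relative to the LP is unconditionally tight for both objectives, up to logarithmic factors.

\begin{theorem}\label{thm:gap}
For both Constrained Connectivity problems on $K_n$, the cut LP has integrality gap $\Omega(n^{1/3}/\log^3n)$ for infinitely many $n$.
\end{theorem}
\begin{proof}
Let $V=[L]^3$ and $t=10\lceil\log_2(4L)\rceil$. For each pair $(x,y)$ choose $L$ independent uniform strings $z\in[L]^t$. Let $S(x,y)$ consist of all windows of three consecutive symbols in the $L$ concatenations $xzy$.

Each concatenation is an $x$--$y$ walk in the de Bruijn graph on $[L]^3$, which has degree at most $2L$. It uses a given edge with probability $O(1/L)$. So with high probability no edge is used by more than $O(\log n)$ walks of any one pair. Sending $1/L$ units along each walk shows that capacity $O(\log n/L)$ on the de Bruijn edges is feasible. Then $c(v)=O(\log n)$ for every $v$.

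Now fix $H$ with at most $L^4/(100t^2)$ edges, and let $x,y$ be uniform. Two windows that share no position are independent and uniform. So with probability at least $1-(L(t+4))^2\cdot2|H|/L^6\ge3/4$, no two such windows are adjacent in $H$. In that case a safe path must cross one of the strings $z$ by moving between overlapping windows. Split $z$ into blocks of ten symbols. Every block must then contain two overlapping windows that are adjacent in $H$. Two such windows span at least four symbols, so they are adjacent with probability at most $2|H|/L^4$. Each block thus qualifies independently with probability at most $1/2$, and some string qualifies with probability at most $L2^{-t/10}\le1/4$.

Hence $H$ serves the $n^2$ independent demands with average probability at most $1/2$, and serves all of them with probability at most $2^{-n^2}$. There are $2^{o(n^2)}$ choices of $H$. So with high probability every feasible graph has $\Omega(n^{4/3}/\log^2n)$ edges, and therefore maximum degree $\Omega(n^{1/3}/\log^2n)$.
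\end{proof}

\end{document}
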